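\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[center]{titlesec}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{\textbf{Isoperimetric Regions in Spherical Space Forms\\ of High Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the isoperimetric regions of a spherical space form $S^D/\Gamma$ are always geodesic balls, tubes about totally geodesic submanifolds, or complements of these. For all large $D$ the answer is no, for every group $\Gamma$ of order at least three. We also classify the isoperimetric regions of small volume fraction in the homogeneous lens spaces of every dimension, uniformly in the order of the group. They are balls, tubes or unduloids. Unduloids are absent for $D\le7$, and they occur for $D\ge11$ when the order is large.
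\end{abstract}

\section{Introduction}
The isoperimetric problem on a closed Riemannian manifold $M$ asks for the sets that attain
\[I_M(V)=\inf\{P(\Omega):\ \Omega\subset M,\ |\Omega|=V\},\]
where $P$ is the perimeter. On the round sphere they are geodesic balls. On projective spaces, Burago and Zalgaller \cite{BZ} and Berger \cite{Be} conjectured that they are tubes about projective subspaces. Ritor\'e and Ros \cite{RR} proved this for $\R P^3$, and $\R P^D$ is the subject of Viana's paper \cite{V2}, which is not used here. Viana \cite{V1} also showed that balls and tubes about closed geodesics solve the problem in three-dimensional lens spaces of large order. In flat geometry, on the other hand, Pedrosa and Ritor\'e \cite{PR} found that unduloids are optimal for some volumes in $S^1\times\R^k$, $k\ge9$.

This paper treats the quotients $S^D/\Gamma$ in higher dimension. We prove that for large $D$ the description by balls and tubes fails on \emph{every} such quotient other than $S^D$ and $\R P^D$, on a range of volumes whose endpoints have ratio $1.05^D$. On the homogeneous lens spaces $S^{2n+1}/\Z_p$ we then find all isoperimetric regions of small volume fraction. Apart from balls, they have the form
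\[\{(z_0,z')\in S^{2n+1}:\ |z'|<u(\arg z_0)\}/\Z_p ,\]
and $u$ need not be constant when $2n+1\ge11$.

The first result rests on a conflict between two conditions. The second variation forces the core of an optimal tube to have large dimension, and a packing bound forces it to have small dimension. For the second result we fix the axis by a \emph{center of mass} condition, a device that goes back to Hersch \cite{He} (see also \cite{FL,Ka}). This removes exactly the Jacobi fields that could break the rotational symmetry.

\section{Isoperimetric Regions in Space Forms and Lens Spaces}
Let $M=S^D/\Gamma$, where $\Gamma\subset O(D+1)$ is a nontrivial finite group acting freely on the unit sphere. Write $B_r$ for a geodesic ball of radius $r$ in $S^D$, and define the injectivity radius $R$ of $M$ by
\[2R=\min\{d(x,\gamma x):\ x\in S^D,\ \gamma\in\Gamma\setminus\{1\}\}.\]
A \emph{tube} is a set $\{d(\cdot,Z)<\rho\}$, where $Z\subset M$ is a closed connected embedded totally geodesic submanifold with $1\le\dim Z<D$, and $\rho$ is less than its normal injectivity radius. A \emph{ball} is an embedded geodesic ball. Sets are identified up to null sets. The mean curvature $H$ is the sum of the principal curvatures, and is positive for small balls.

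We use the following known facts.
\begin{itemize}
\item[(F1)] Isoperimetric regions exist for every volume. The boundary is a varifold with constant mean curvature $H$, smooth off a set of codimension at least $8$ in $M$ \cite{Mo}. If the boundary $\Sigma$ is smooth, then
\begin{equation}\label{stab}
\int_\Sigma|\nabla f|^2\ge\int_\Sigma(|A|^2+D-1)f^2\qquad\text{whenever }\int_\Sigma f=0,
\end{equation}
where $A$ is the second fundamental form \cite{BCE}.
\item[(F2)] The function $I_M^{D/(D-1)}$ is concave and symmetric about $|M|/2$, and $H$ lies between the one-sided derivatives of $I_M$ at $|\Omega|$ \cite{Ba}. In particular $0\le H\le P(\Omega)/|\Omega|$ if $|\Omega|<|M|/2$.
\item[(F3)] In $(\R/T\Z)\times\R^k$, with coordinates $(t,y)$, isoperimetric regions exist for every volume. Up to translation, each is a round ball of radius less than $T/2$, or a set $\{|y|<u(t)\}$ with $u$ smooth and positive. If $k\le7$, then $u$ is constant \cite{PR}.
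\end{itemize}

\begin{thm}\label{t1}\emph{[Failure of Balls and Tubes]}\\
There is an absolute constant $D_0$ with the following property. Let $D\ge D_0$ and $|\Gamma|\ge3$. If
\[|B_R|<V\le1.05^D\,|B_R|,\]
then $V<|M|/2$, and no isoperimetric region of volume $V$ in $M=S^D/\Gamma$ is a ball, a tube, or the complement of a ball or a tube.
\end{thm}

Now let $D=2n+1$ and $p\ge2$. Let $L_p=S^{2n+1}/\Z_p$, where $\Z_p$ acts on $\C^{n+1}$ by scalar multiplication with the $p$-th roots of unity. The group $U(n+1)$ acts on $L_p$ by isometries, and $R=\pi/p$. Write $z=(z_0,z')\in\C\times\C^n$. For a smooth $2\pi/p$-periodic function $u$ with values in $(0,1)$, put
\[\Omega_u=\{z\in S^{2n+1}:\ |z'|<u(\arg z_0)\}/\Z_p .\]
If $u$ is constant, this is a tube about a Hopf circle. If $u$ is not constant and $\partial\Omega_u$ has constant mean curvature, we call $\Omega_u$ an \emph{unduloid}.

\begin{thm}\label{t2}\emph{[Classification in Homogeneous Lens Spaces]}\\
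For each $n\ge1$ there is $v_0=v_0(n)>0$ such that the following hold.
\begin{itemize}
\item[\emph{(1)}] For every $p\ge2$, each isoperimetric region $\Omega\subset L_p$ with $0<|\Omega|\le v_0|L_p|$ is, up to the action of $U(n+1)$, a ball, a tube about a Hopf circle, or an unduloid.
\item[\emph{(2)}] If $2n+1\le7$, unduloids do not occur in \emph{(1)}.
\item[\emph{(3)}] If $2n+1\ge11$ and $p$ is large, there is an open interval of volumes below $v_0|L_p|$ for which every isoperimetric region is an unduloid.
\end{itemize}
\end{thm}

The proofs are in Sections 3 and 4.\\
\textbf{Remark:}
\begin{itemize}
\item Theorem \ref{t1} concerns odd $D$, since $|\Gamma|\le2$ when $D$ is even. It shows that in high dimension $S^D$ and $\R P^D$ are the only spherical space forms on which a statement like the Burago--Zalgaller conjecture can hold.
\item For fixed $p$, small isoperimetric regions are balls. The content of Theorem \ref{t2} is that $v_0$ does not depend on $p$. As $p$ grows, the range covered therefore includes the transition from balls to tubes. For $n=1$, (1) and (2) also follow from \cite{V1}.
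\item We do not determine the optimal $D_0$ or $v_0$, nor the shape of the regions in Theorem \ref{t1} for a general group. In dimension $9$ we do not decide whether unduloids occur. This corresponds to the case $k=8$ left open in \cite{PR}. Nothing here settles Berger's conjecture for $\C P^n$.
\end{itemize}

\section{Proof of the Failure of Balls and Tubes}
In this section $c$ and $C$ are positive absolute constants, and $D$ is large.

\medskip\noindent\emph{Step 1:}\\
We start with two lemmas. The first is a standard consequence of volume comparison, see \cite{MJ}. The second is Rankin's packing argument \cite{Ra}.

\begin{lem}\label{lball}
If $r>R$ and $|B_r|<|M|$, then $I_M(|B_r|)<P(B_r)$.
\end{lem}
\begin{proof}
Choose $o\in M$ at which the injectivity radius equals $R$. Let $\vartheta(t)$ be the fraction of unit vectors at $o$ whose geodesic is minimizing up to time $t$. Then $\vartheta$ is nonincreasing, $\vartheta(t)=1$ for $t<R$, and $\vartheta(t)<1$ for $t>R$. The metric ball of radius $t$ about $o$ has volume $\int_0^t\vartheta(s)P(B_s)\,ds$ and perimeter at most $\vartheta(t)P(B_t)$. Choose $t\ge r$ so that its volume is $|B_r|$. Its ratio of perimeter to volume is then strictly less than $P(B_t)/|B_t|$. The latter ratio decreases in $t$, because $\sin^{D-1}$ is log-concave.
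\end{proof}

\begin{lem}\label{lpack}
Let $\tau=\min\{1,\sqrt2\sin R\}$ and $j\ge1$. A set of points in $S^j$ with mutual distances at least $2R$ has at most $\pi j(j+1)\tau^{-j}$ elements.
\end{lem}
\begin{proof}
Let $R'\le\pi/2$ satisfy $\sin R'=\tau$, so that $\cos2R\le\cos^2R'$. Suppose two of the points lie in the open cap of radius $R'$ about $o$. Their components orthogonal to $o$ have inner product less than $\cos2R-\cos^2R'\le0$. At most $j+1$ vectors in $\R^j$ have pairwise negative inner products, so each such cap contains at most $j+1$ of the points. The cap has volume at least $|S^{j-1}|\tau^j/j\ge|S^j|\tau^j/(\pi j)$. Now average over $o$.
\end{proof}

Among any three points of $S^D$, two are at distance at most $2\pi/3$. Hence $R\le\pi/3$. The function $|B_t|/\sin^Dt$ increases on $(0,\pi/2)$. So every $V$ in Theorem \ref{t1} can be written as
\[V=|B_r|,\qquad R<r<\pi/2,\qquad \sigma:=\sin r\le1.05\sin R .\]
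Put $S=\sigma^{-2}$. Then
\begin{equation}\label{num}
\sigma^2<0.827,\qquad S>1.2,\qquad\tan^2r<5,\qquad\frac\sigma\tau\le0.91,\qquad\tau^2S\ge\min\{S,1.8\}.
\end{equation}
Since $(\sin^Dt/\cos t)'=(D+\tan^2t)\sin^{D-1}t$, we have
\[\frac{\sigma^D}{(D+5)\cos r}\le\int_0^r\sin^{D-1}t\,dt\le\frac{\sigma^D}{D\cos r}.\]
Together with $|S^D|\ge2|S^{D-1}|/D$, this gives
\begin{equation}\label{ball}
V\le2\sigma^D|S^D|,\qquad \frac{P(B_r)}{V}\le(D+5)\cot r .
\end{equation}
Lemma \ref{lpack}, applied to an orbit of $\Gamma$, gives
\[V/|M|\le2\pi D(D+1)\,0.91^D<1/2 .\]
By Lemma \ref{lball}, no ball of volume $V$ is isoperimetric.

\medskip\noindent\emph{Step 2:}\\
Suppose that a tube $\Omega$ of radius $\rho$ about $Z$ is isoperimetric and has volume $V$. Write $Z=S^j/\Gamma_0$, where $\Gamma_0$ is the stabilizer in $\Gamma$ of a great sphere $S^j$, and let $i=D-j$.

We have $i\ge2$. Indeed, any two equators meet, so $i=1$ would force $\Gamma_0=\Gamma$. Then $\Gamma$ would act freely on the two poles, contrary to $|\Gamma|\ge3$.

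Put
\[N=D+1,\qquad a=\frac iN,\qquad x=\sin^2\rho .\]
Let $F$ be the distribution function of the Beta law with parameters $i/2$ and $(j+1)/2$, and let $G(x)=x(1-x)F'(x)$. Then
\[V=\frac{|S^D|}{|\Gamma_0|}F(x),\qquad \frac{P(\Omega)}V=\frac{2G(x)}{\sqrt{x(1-x)}\,F(x)} .\]
From $G'(y)=\frac N2(a-y)F'(y)$ and $G(0)=0$ we get
\begin{equation}\label{G}
\frac N2(a-y)F(y)\le G(y)\le\frac N2F(y),\qquad0<y<1 .
\end{equation}
By Stirling's formula, $G(y)\ge c\,e^{-NK(y)/2}$, where
\[K(y)=a\log\frac ay+(1-a)\log\frac{1-a}{1-y}.\]
Combine this with the upper bound in \eqref{G}, with \eqref{ball}, and with Lemma \ref{lpack} for an orbit of $\Gamma_0$ in $S^j$. Since $F$ is increasing, we obtain
\begin{equation}\label{star}
1\ge cN^{-3}\,\tau^j\sigma^{-D}e^{-NK(y)/2}\qquad\text{for all }0<y\le x .
\end{equation}

We now show that the second variation forces
\begin{equation}\label{big}
j\ge c\sqrt D .
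\end{equation}
We may assume $j\le D/100$. Let $y=1.1\sigma^2$, so that $y<0.91$. If $y\le x$, then
\[e^{-NK(y)/2}\ge y^{i/2}(1-y)^{(j+1)/2}\ge1.1^{i/2}\sigma^i\,0.3^{j+1}.\]
Since $\tau\ge\sigma$, \eqref{star} would give $1\ge cN^{-3}1.1^{i/2}0.3^{j+1}$. This is false for large $D$. Hence $x<1.1\sigma^2<0.91$, and so $\cot^2\rho\ge c/R^2$.

The boundary of $\Omega$ is $(S^j(\cos\rho)\times S^{i-1}(\sin\rho))/\Gamma_0$, on which
\[|A|^2+D-1=\frac j{\cos^2\rho}+\frac{i-1}{\sin^2\rho}.\]
Use \eqref{stab} with a first nonconstant eigenfunction of $Z$, pulled back to the boundary. This gives
\[\lambda_1(Z)\ge(i-1)\cot^2\rho\ge cD/R^2 .\]
On the other hand, $Z$ has injectivity radius at least $R$, so it contains two disjoint spherical caps of radius $R/2$. By Cheng's comparison with Euclidean balls \cite{Ch}, each has first Dirichlet eigenvalue at most $Cj^2/R^2$. Thus $\lambda_1(Z)\le Cj^2/R^2$, which proves \eqref{big}.

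\medskip\noindent\emph{Step 3:}\\
We next show that $j\le C\log D$, using the following estimate for $K$.

\begin{lem}\label{lK}
Let $0<y\le a<1$ and $Y\ge1$, and suppose that
\[\frac{a^2}y+\frac{(1-a)^2}{1-y}\le Y .\]
Then $K(y)\le a\log Y+(1-a)\kappa$, where $\kappa=1-1/Y$ if $Y<2$, and $\kappa=1/4$ if $Y\ge2$.
\end{lem}
\begin{proof}
Let $b=(1-a)/(1-y)$, so that $b\le1$. By $\log t\le t-1$ and the hypothesis,
\[a\log\frac a{yY}\le\frac{a^2}{yY}-a\le(1-a)\Big(1-\frac bY\Big).\]
Therefore $K(y)\le a\log Y+(1-a)(1-b/Y+\log b)$. The last bracket increases in $b\in(0,1]$, so it is at most $1-1/Y$.

Now let $Y\ge2$. We have $y\ge a^2/Y$, and $K$ decreases on $(0,a]$. Hence
\[K(y)\le a\log Y+a\log\frac1a+(1-a)\log\frac{1-a}{1-a^2/2}.\]
The elementary inequalities $a\log(1/a)\le\sqrt a\,(1-a)$ and $(1-a)e^a\le1-a^2/2$ bound the last two terms by $(1-a)(\sqrt a-a)\le(1-a)/4$.
\end{proof}

By Lemma \ref{lball} and \eqref{ball}, $P(\Omega)/V\le(N+4)\cot r$. Let $y=\min\{x,a\}$. The lower bound in \eqref{G} shows that
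\[\frac{a-y}{\sqrt{y(1-y)}}\le\Big(1+\frac4N\Big)\cot r ,\]
which is trivial if $y=a$. Hence
\[\frac{a^2}y+\frac{(1-a)^2}{1-y}=1+\frac{(a-y)^2}{y(1-y)}\le Y:=\Big(1+\frac4N\Big)^2S .\]
Lemma \ref{lK} gives $e^{-NK(y)/2}\ge c\,S^{-i/2}e^{-j\kappa/2}$. Then \eqref{star} and \eqref{num} give
\begin{equation}\label{last}
1\ge cN^{-3}\big(\min\{S,1.8\}\,e^{-\kappa}\big)^{j/2}.
\end{equation}

If $Y\ge2$, then $S\ge1.8$ for large $N$, and $\log1.8-\kappa>0.3$. If $Y<2$, then $1.2<S<2$ and $\kappa\le1-1/S+C/N$. On this range of $S$,
\[\log\min\{S,1.8\}-1+\frac1S\ge\log1.2-\frac16>0.015 .\]
In both cases the bracket in \eqref{last} is at least $e^{0.01}$ for large $N$. So $j\le C\log D$, which contradicts \eqref{big}. No tube of volume $V$ is isoperimetric.

\medskip\noindent\emph{Step 4:}\\
Finally, suppose that an isoperimetric region $\Omega$ of volume $V$ is the complement of a ball or a tube $T$. By (F2), $\partial\Omega$ has $H\ge0$. The lift of $T$ to $S^D$ is a union of balls or tubes with disjoint closures.

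Suppose the lift has at least two components. We use Frankel's argument \cite{Fr}. A shortest geodesic joining two different components runs through the lift of $\Omega$ and meets the boundary orthogonally. Let $L$ be its length. Sum the second variation of length over an orthonormal frame of parallel normal fields. The result is $-(D-1)L-2H<0$, a contradiction.

So the lift of $T$ is connected. Then $T$ is not a ball, and its core lifts to a $\Gamma$-invariant great sphere $S^j$. The polar sphere $S^{D-j-1}$ is also invariant, and $\Omega$ is a tube about its quotient. This was excluded in Steps 2 and 3, so Theorem \ref{t1} is proved.\qed

\section{Proof of the Classification}
In this section constants depend only on $n$, and $D=2n+1$.

\medskip\noindent\emph{Step 1:}\\
We first bound the size of an isoperimetric region, by a standard differential inequality.

\begin{lem}\label{ldiam}
Let $\Omega\subset L_p$ be isoperimetric, and put $\ell=|\Omega|/P(\Omega)$. Then $\diam\Omega\le C\ell$. Moreover $\ell\to0$ as $|\Omega|/|L_p|\to0$, uniformly in $p$.
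\end{lem}
\begin{proof}
Let $V=|\Omega|$ and $\alpha=1-1/D$. By (F2), $I(\xi V)\ge\xi^\alpha P(\Omega)$ for $0\le\xi\le1$. Take $o$ in the support of $\Omega$, and let $\xi(t)V$ be the volume of $\Omega\cap\{d(o,\cdot)<t\}$. Cutting $\Omega$ along the distance sphere gives, for almost every $t$,
\[\big(\xi^\alpha+(1-\xi)^\alpha\big)P(\Omega)\le P(\Omega)+2V\xi' .\]
So $\xi$ goes from $0$ to $1$ within distance
\[2\ell\int_0^1\frac{d\xi}{\xi^\alpha+(1-\xi)^\alpha-1},\]
and this integral is finite. The lift of $\Omega$ to $S^D$ has the same volume fraction and the same ratio $\ell$. The last claim therefore follows from the isoperimetric inequality on $S^D$.
\end{proof}

We also note:
\begin{itemize}
\item[($*$)] An isoperimetric region contained in a ball of radius less than $\pi/p$ is a ball.
\end{itemize}
Indeed, such a region lifts isometrically to $S^D$, and the ball of the same volume embeds in $L_p$. So the equality case of the isoperimetric inequality on $S^D$ applies.

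Consider a sequence of isoperimetric regions $\Omega_\nu\subset L_{p_\nu}$ whose volume fractions tend to $0$, none of which is a ball. To prove (1), it suffices to show that along a subsequence they have the form $\Omega_u$, up to the action of $U(n+1)$. Let $\ell_\nu\to0$ be their ratios of volume to perimeter. By ($*$) and Lemma \ref{ldiam}, the numbers
\[T_\nu=\frac{2\pi}{p_\nu\ell_\nu}\]
are bounded. We may assume that $T_\nu\to T\ge0$.

\medskip\noindent\emph{Step 2:}\\
We choose the axis by a center of mass condition. After a unitary rotation, $(1,0)\in\C\times\C^n$ is an eigenvector for the largest eigenvalue of the Hermitian matrix $\int_{\Omega_\nu}zz^*$. In particular,
\begin{equation}\label{cm}
\int_{\Omega_\nu}\overline{z_0}\,z'=0 .
\end{equation}
The region lies within distance $C\ell_\nu$ of some Hopf circle. Since the eigenvalue is the largest one, the mean of $|z'|^2$ over $\Omega_\nu$ is at most $C\ell_\nu^2$. By Lemma \ref{ldiam}, $|z'|\le C\ell_\nu$ on all of $\Omega_\nu$.

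Introduce coordinates $(t,y)\in(\R/T_\nu\Z)\times\C^n$ by
\[z=e^{i\ell_\nu t}\Big(\sqrt{1-\ell_\nu^2|y|^2},\ \ell_\nu y\Big).\]
The metric of $L_{p_\nu}$, multiplied by $\ell_\nu^{-2}$, becomes
\[g_\nu=dt^2+|dy|^2+2\ell_\nu\,dt\,\langle iy,dy\rangle+\frac{\ell_\nu^2\langle y,dy\rangle^2}{1-\ell_\nu^2|y|^2},\]
where $\langle\cdot,\cdot\rangle$ is the real inner product. Its volume element is $dt\,dy$. It is invariant under translations in $t$ and under $U(n)$, and it converges smoothly to the flat metric for bounded $y$.

In these coordinates $\Omega_\nu$ becomes a set $E_\nu\subset\{|y|\le C\}$. Its $g_\nu$-perimeter equals its volume, and its mean curvature lies in $[0,1]$ by (F2). Condition \eqref{cm} reads
\begin{equation}\label{cm2}
\int_{E_\nu}\sqrt{1-\ell_\nu^2|y|^2}\;y\,dt\,dy=0 .
\end{equation}

\medskip\noindent\emph{Step 3:}\\
We pass to the limit. If $T>0$, let $q_\nu=1$ and $T_*=T$. If $T=0$, choose integers $q_\nu$ with $q_\nu T_\nu\to T_*=1$. Lift $E_\nu$ to the $q_\nu$-fold cover in $t$. Rescaling $t$ by a factor that tends to $1$, we regard these lifts, still called $E_\nu$, as subsets of the fixed manifold
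\[X=(\R/T_*\Z)\times\C^n .\]
Their volumes and perimeters are equal and bounded. They are bounded away from $0$ by the isoperimetric inequality in $X$. So a subsequence converges in $L^1$ to a bounded set $E$ of positive volume. If $T=0$, then $E$ is invariant under translations in $t$.

Let $E'\subset X$ be bounded, of finite perimeter, with $|E'|=|E|$. If $T=0$, assume also that $E'$ is invariant in $t$. After a dilation in $y$ by a factor that tends to $1$, the set $E'$ defines a competitor for $\Omega_\nu$. Hence
\[P(E)\le\liminf P_{g_\nu}(E_\nu)\le\limsup P_{g_\nu}(E_\nu)\le P(E').\]
Taking $E'=E$ shows that the perimeters converge. For $T>0$, the set $E$ is isoperimetric in $X$. For $T=0$, it is the product of the circle with a round ball in $\C^n$. In both cases $\partial E$ is smooth, by (F3) if $T>0$.

The boundaries $\partial E_\nu$ have bounded constant mean curvature. Since the perimeters converge, they converge as varifolds to $\partial E$ with multiplicity one. The monotonicity formula gives Hausdorff convergence. Allard's theorem \cite{Al} and Schauder estimates then give smooth convergence.

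If $E$ were a round ball of radius less than $T/2$, then ($*$) would apply to $\Omega_\nu$ for large $\nu$. So by (F3), $E=\{|y-y_0|<u(t)\}$ with $u$ smooth and positive. By \eqref{cm2}, $y_0=0$. Thus for large $\nu$,
\[E_\nu=\{|y|<u_\nu(t,\omega)\},\qquad\omega=y/|y|\in S^{2n-1},\]
where $u_\nu\to u$ in $C^\infty$.

\medskip\noindent\emph{Step 4:}\\
We claim that $u_\nu$ does not depend on $\omega$ for large $\nu$. Suppose otherwise. The group $U(n)$ is transitive on $S^{2n-1}$. So along a subsequence there are skew-Hermitian matrices $\Lambda_\nu$ for which the derivative $h_\nu$ of $u_\nu$ along the vector field $\Lambda_\nu\omega$ has $\|h_\nu\|_{L^2}=1$.

The equation of constant mean curvature is invariant under $U(n)$, so $h_\nu$ solves its linearization at $u_\nu$. By elliptic estimates, a subsequence converges smoothly to a solution $h\ne0$ of the flat linearized equation at $u$. This equation is
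\begin{equation}\label{lin}
\frac{h_{tt}}{1+u'^2}+\beta(t)h_t+\frac1{u^2}\big(\Delta_\omega+2n-1\big)h=0 ,
\end{equation}
with a smooth coefficient $\beta$. Expand $h$ in spherical harmonics in $\omega$, and treat each degree in turn.
\begin{itemize}
\item The component of degree $0$ vanishes. The field $\Lambda_\nu\omega$ is divergence free, so $\int h_\nu\,d\omega=0$ for each $t$.
\item In degree at least $2$, the operator $\Delta_\omega+2n-1$ is negative. These components vanish by the maximum principle on the circle.
\item In degree $1$, the operator $\Delta_\omega+2n-1$ vanishes. By the maximum principle these components are constant in $t$.
\end{itemize}
Thus $h=\langle w,\omega\rangle$ for some $w\in\C^n\setminus\{0\}$.

The center of mass condition excludes this last possibility. Put $\Phi_\nu(s)=\int_0^s\sqrt{1-\ell_\nu^2\xi^2}\,\xi^{2n}d\xi$. Then \eqref{cm2} says that $\iint\Phi_\nu(u_\nu)\,\omega\,d\omega\,dt=0$. Integrating by parts along $\Lambda_\nu\omega$ gives
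\[\iint\Phi_\nu'(u_\nu)\,h_\nu\,\omega\,d\omega\,dt=-\Lambda_\nu\iint\Phi_\nu(u_\nu)\,\omega\,d\omega\,dt=0 .\]
In the limit, $\iint u^{2n}\langle w,\omega\rangle\,\omega\,d\omega\,dt=0$. So $w=0$, a contradiction.

Since $|z'|=\ell_\nu|y|$ and $\arg z_0=\ell_\nu t$, the claim shows that $\Omega_\nu$ has the required form. This proves (1).

\medskip\noindent\emph{Step 5:}\\
It remains to decide when unduloids occur. The flat comparisons below follow \cite{PR}. Let $\varpi_k$ be the volume of the unit ball in $\R^k$, and put
\[W_D=\frac{\varpi_D}{2\varpi_{D-1}}=\int_0^{\pi/2}\cos^Dt\,dt .\]

\emph{Proof of} (2). Let $D\le7$, and suppose that the regions $\Omega_\nu$ above are unduloids. The limit $u$ is constant, by (F3) if $T>0$ and by Step 3 if $T=0$. The functions $u_\nu$ depend only on $t$ and are not constant. As in Step 4, their normalized derivatives $u_\nu'/\|u_\nu'\|_{L^2}$ subconverge to a nonzero function $h(t)$ of mean zero with
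\[h''+(D-2)u^{-2}h=0 .\]
If $T=0$, the periods of the $u_\nu$ tend to $0$, so $h$ is constant. This is impossible. If $T>0$, then $h$ has period $T$, so $T\ge2\pi u/\sqrt{D-2}$. The Euclidean ball with the same volume as $E$ then has radius $s$ satisfying
\[\Big(\frac su\Big)^D=\frac T{2uW_D}\ge\frac\pi{\sqrt{D-2}\,W_D}>\Big(\frac D{D-1}\Big)^D .\]
For $D=3,5,7$, the two sides of the last inequality are approximately $4.71>3.38$, $3.40>3.05$ and $3.07>2.94$.

Hence $D/s<(D-1)/u$, so this Euclidean ball has smaller perimeter than $E$. The argument of Lemma \ref{lball} shows that a metric ball in $X$ of the same volume does at least as well. This contradicts the minimality of $E$, and (2) follows after decreasing $v_0$.

\emph{Proof of} (3). Let $D\ge11$ and $V=|B_r|$, with $\pi/p<r<(1+\varepsilon)\pi/p$. For large $p$ we have $V<v_0|L_p|$. By Lemma \ref{lball}, $I_{L_p}(V)<P(B_r)$, so no ball is isoperimetric. The tube of volume $V$ about a Hopf circle has radius $\rho$ and perimeter $P$ given by
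\[V=\frac{2\pi}p\,\varpi_{D-1}\sin^{D-1}\rho,\qquad P=(D-1)V\cot\rho .\]
As $p\to\infty$ and $\varepsilon\to0$,
\[\frac P{P(B_r)}\to\frac{D-1}D\,W_D^{-1/(D-1)} .\]
This limit exceeds $1$ exactly when $W_D<(1-1/D)^{D-1}$. For $D=11$ this reads $256/693<(10/11)^{10}$, that is, $0.369\ldots<0.385\ldots$. For $D\ge13$ we have
\[W_D\le W_{13}<0.35<1/e<(1-1/D)^{D-1}.\]
So for small $\varepsilon$ and large $p$, the tube is not isoperimetric either. By (1), every isoperimetric region of volume $V$ is an unduloid. Theorem \ref{t2} is proved.\qed

\end{document}
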